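\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}

\title{Short proofs of error bounds for multi-step emulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multi-step interpolation is a way of emulating computer experiments with many runs. Haaland and Qian gave bounds on its numeric and nominal error. Their numeric bound is derived here from one scalar recursion, with the same constant, weaker hypotheses and no auxiliary lemma. Their nominal bound is shown to be false in the stated generality. It is proved for a bounded convex domain with a common re-scaling, and for the whole space with increasing re-scalings, by an argument that uses the smoothness of the base kernel only.

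\medskip\noindent
\textit{Key words and phrases.} Computer experiment, emulation, multi-step procedure, native space, rounding error.
\end{abstract}

\section{Introduction}

An expensive computer code is often replaced by a kernel interpolator of its output. Adding runs improves this emulator in exact arithmetic, but makes its linear system harder to solve accurately. The procedure of Floater and Iske \cite{FI} eases the conflict by fitting a coarse design first and then correcting the residuals on finer designs with narrower kernels.

Haaland and Qian \cite{HQ} state two principal results on this procedure. The first, their Theorem 4.2, bounds the error due to rounding for arbitrary kernels. Its proof passes through a perturbation lemma for linear systems, a single-stage theorem and an induction over sums indexed by chains of stages. No other proof appears to have been published. The later analysis in \cite{HWM} concerns a single stage, and the perturbation bound in \cite{AKMW} concerns Mat\'ern kernels on quasi-uniform designs. Section \ref{sec:num} proves the theorem at full strength in one step. Working with absolute instead of relative errors reduces it to a first-order linear recursion.

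The second result, Theorems 5.3 and 5.4 of \cite{HQ}, bounds the error in exact arithmetic when the kernels are re-scaled iterated convolutions. It is an extension of the work of Narcowich, Schaback and Ward \cite{NSW}. This result is \emph{not} proved here as stated, because Section \ref{sec:ex} gives counterexamples. Section \ref{sec:nom} proves the same inequalities under corrected hypotheses. The obstruction is a boundary effect, of a kind known for single-stage approximation \cite{J,S18,TWW}.

\section{Multi-step interpolator}

Let $f$ be a real function on $\Omega\subseteq\R^d$. For $j=1,\ldots,J$, let $X_j\subseteq\Omega$ consist of $n_j$ sites, and let $\Phi_j(x-y)$ be a symmetric, strictly positive definite kernel. In particular, $|\Phi_j(x-y)|\le\Phi_j(0)$. Put $A_j=\{\Phi_j(x_u-x_v)\}$, $x_u,x_v\in X_j$. Stage $j$ of the procedure is
\begin{equation}\label{stage}
b^j=\Bigl(f-\sum_{i<j}\cP^i\Bigr)\Big|_{X_j},\qquad
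A_j\alpha^j=b^j,\qquad
\cP^j(x)=\sum_{x_u\in X_j}\alpha^j_u\Phi_j(x-x_u),
\end{equation}
and the emulator is $\cP=\cP^1+\cdots+\cP^J$. The designs are nested in \cite{HQ}, but the proofs below do not need this.

\section{Nominal and numeric error}

Rounding is modeled as in \cite{HQ}. The machine holds approximations $\tilde f$, $\tilde A_j$ and $\tilde\Phi_j$. The computed quantities $\tilde b^j$, $\tilde\alpha^j$ and $\tilde\cP^j$ are defined by (\ref{stage}) with tildes throughout, and $\tilde\cP=\sum_j\tilde\cP^j$. The total error $f-\tilde\cP$ is the sum of the \textit{nominal} error $f-\cP$ and the \textit{numeric} error $\cP-\tilde\cP$.

\section{Numeric accuracy}\label{sec:num}

For $v\in\R^n$, let $\|v\|=\|v\|_2/\sqrt n$. Thus $\|v\|\le\max_u|v_u|$ and $\sum_u|v_u|\le n\|v\|$. Let $\lambda_j$ be the smallest eigenvalue of $A_j$. Given $D>0$ and $0<r<1$, set
\[
\kappa_j=\frac{\|A_j\|_2}{\lambda_j},\qquad
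g_j=\frac{n_j}{\lambda_j}\bigl(\kappa_j\Phi_j(0)+D\bigr),\qquad
F_j=\bigl\|f|_{X_j}\bigr\|,\qquad
C=\frac2{1-r}.
\]
The floating point accuracy is denoted by $\delta\in(0,1]$.

\begin{theorem}\label{thm:num}
Suppose that for each $j$ there is a $\delta_j>0$ with
\begin{gather*}
\|A_j-\tilde A_j\|_2\le\delta_j\|A_j\|_2,\qquad \delta_j\kappa_j\le r,\\
\bigl\|(f-\tilde f)|_{X_j}\bigr\|\le\delta F_j,\qquad
\sup_{x,y\in\Omega}|\Phi_j(x-y)-\tilde\Phi_j(x-y)|\le D\delta,
\end{gather*}
and with either $\delta_j\|b^j\|\le\delta F_j$ or $\delta_j\le\delta$. Then every $\tilde A_j$ is nonsingular and, for $x\in\Omega$,
\begin{equation}\label{num}
|\cP(x)-\tilde\cP(x)|\le\delta\sum_{i=1}^J F_i\,Cg_i\prod_{l=i+1}^J(1+Cg_l).
\end{equation}
\end{theorem}

This contains Theorem 4.2 of \cite{HQ}, which assumes $\delta_j\|b^j\|\le\delta F_j$ at every stage. Indeed, multiplying out the products turns the right-hand side of (\ref{num}) into
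\[
\delta\sum_{M=1}^J C^M\sum_{i_1<\cdots<i_M}F_{i_1}g_{i_1}\cdots g_{i_M}
=\delta F_J\sum_{M=1}^J C^M\sum_{i_1<\cdots<i_M\le i_{M+1}=J}\ \prod_{l=1}^M\frac{F_{i_l}}{F_{i_{l+1}}}\,g_{i_l}.
\]
The last expression, defined when the ratios are, is the bound printed there.

\begin{proof}[Proof of Theorem \ref{thm:num}]
Let $E_0=0$ and
\[
E_j=\sup_{x\in\Omega}\max\Bigl\{\Bigl|\sum_{i\le j}(\cP^i-\tilde\cP^i)(x)\Bigr|,\ \delta\Bigl|\sum_{i\le j}\cP^i(x)\Bigr|\Bigr\}.
\]
Fix $j$, put $\eta=\delta F_j+E_{j-1}$, and drop the stage index from $A,b,\alpha,\lambda,\kappa$. The triangle inequality gives the first two of the bounds
\[
\|b-\tilde b\|\le\eta,\qquad \delta\|b\|\le\eta,\qquad \delta_j\|b\|\le\eta,\qquad \delta\|\tilde b\|\le2\eta.
\]
The third follows from either alternative in the hypothesis, and the fourth from the first two and $\delta\le1$.

Since $\|A-\tilde A\|_2\le\delta_j\kappa\lambda\le r\lambda$, every vector $v$ satisfies $\|\tilde Av\|\ge(1-r)\lambda\|v\|$. Apply this to
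\[
\tilde A(\alpha-\tilde\alpha)=(\tilde A-A)\alpha+(b-\tilde b)
\qquad\text{and}\qquad \tilde A\tilde\alpha=\tilde b.
\]
As $\|\alpha\|\le\|b\|/\lambda$ and $\kappa\ge1$, the result is
\[
\|\alpha-\tilde\alpha\|\le\frac{\kappa\delta_j\|b\|+\eta}{(1-r)\lambda}\le\frac{C\kappa\eta}{\lambda},
\qquad
\delta\|\tilde\alpha\|\le\frac{C\eta}{\lambda}.
\]
Therefore, for all $x\in\Omega$,
\begin{align*}
|\cP^j(x)-\tilde\cP^j(x)|&\le n_j\Phi_j(0)\|\alpha-\tilde\alpha\|+n_jD\delta\|\tilde\alpha\|\le Cg_j\eta,\\
\delta|\cP^j(x)|&\le n_j\Phi_j(0)\,\delta\|b\|/\lambda\le Cg_j\eta.
\end{align*}
Hence $E_j\le E_{j-1}+Cg_j\eta=(1+Cg_j)E_{j-1}+\delta F_jCg_j$. Iterating gives (\ref{num}).
\end{proof}

The idea of passing errors from stage to stage comes from \cite{HQ}, and the identity for $\alpha-\tilde\alpha$ is standard; see \cite[Chapter 7]{H}. The added ingredient is the second entry in the maximum defining $E_j$, which serves two purposes. First, it closes a small gap. The single-stage theorem used in \cite{HQ} needs a kernel error below $D\delta_j$, and the assumed bound $D\delta$ does not supply this when $\delta_j<\delta$. Second, it makes the condition on the residuals $b^j$ dispensable. Without that condition, (\ref{num}) holds with $\delta$ replaced by $\max\{\delta,\delta_1,\ldots,\delta_J\}$, which is still at most one.

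The condition $\delta\le1$ is implicit in \cite{HQ}, where $\delta$ is typically at most $10^{-15}$, and the bound is false without it. Take $J=n_1=1$, $A_1=\tilde A_1=b^1=1$, $\tilde b^1=1+\delta$, large $D$ and small $r=\delta_1$. The error can then be about $D\delta(1+\delta)$, while the bound is about $2D\delta$.

\section{Nominal accuracy}\label{sec:nom}

The kernels are now built from one base kernel $\Phi$. Let $\hat w$ denote the unitary Fourier transform of $w$, and put $\varphi=(2\pi)^{d/2}\hat\Phi$.

\begin{assumption}\label{ass}
The function $\Phi$ is even, integrable and strictly positive definite on $\R^d$, with $k$ continuous derivatives. There is a $\gamma\ge1$ such that $\varphi(\nu)\le\gamma\varphi(\omega)$ whenever $\|\omega\|_2\le\|\nu\|_2$.
\end{assumption}

The function $\varphi$ is then nonnegative, bounded and integrable \cite[Chapter 6]{W}. The last condition is the radial envelope used in Proposition 5.1 of \cite{HQ}, with $\gamma=c_2/c_1$. It has to be assumed, since it fails for anisotropic Gaussians. Below, $\lesssim$ hides a constant depending only on $\Phi$, $k$, $\Omega$ and $J$.

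For $j=0,\ldots,J$, let $\Theta_j$ be a nonsingular matrix, and put $\Xi_j=(\Theta_j')^{-1}$, $\Delta_j=|\det\Theta_j|$ and $m_j=2^{J-j}$. As in \cite{HQ}, the re-scalings increase, in the sense that
\begin{equation}\label{order}
\|\Xi_j\omega\|_2\le\|\Xi_{j-1}\omega\|_2\qquad\text{for all }\omega\in\R^d,\ 1\le j\le J,
\end{equation}
and $\Phi_j$ is the $m_j$-fold convolution power of $\Phi$, re-scaled by $\Theta_j$. Let $h_X=\sup_{x\in\Omega}\min_{y\in X}\|x-y\|_2$ be the fill distance, $t_j=\|\Theta_j\|_2h_{X_j}$ and $e_j=f-\sum_{i\le j}\cP^i$. Write $\cN_K(\Omega)$ for the native space, or reproducing kernel Hilbert space, of a kernel $K$. Theorems 5.3 and 5.4 of \cite{HQ} assert that, for bounded convex $\Omega$,
\begin{equation}\label{nom}
\|e_J\|_{\cN_{\Phi_J}(\Omega)}\lesssim R,\qquad
\sup_\Omega|e_J|\lesssim t_J^{k/2}R,\qquad
R=\|f\|_{\cN_{\Phi_0}(\Omega)}\prod_{j=1}^J\frac{\Delta_j}{\Delta_{j-1}^{1/2}}\,t_j^{km_j/2}.
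\end{equation}

The argument in \cite{HQ} takes convolutions over $\Omega$ in Theorem 5.2 and over $\R^d$ in Proposition 5.1. These give different kernels, and Section \ref{sec:ex} shows that (\ref{nom}) can fail for either. In this section convolutions are over $\Omega$. Precisely, $\Phi_j(x,y)$ is the integral kernel of $\Delta_j^{-1}T_j^{m_j}$, where
\[
T_jv(x)=\Delta_j\int_\Omega\Phi\bigl(\Theta_j(x-y)\bigr)v(y)\,dy .
\]
This is the first convention when $\Theta_j=I$ and the second when $\Omega=\R^d$. In all cases, $\Phi_J(x,y)=\Phi(\Theta_J(x-y))$.

The domain $\Omega$ will be either $\R^d$ or a compact convex set with interior points. Designs have finite fill distance and finitely many sites in each bounded set. The interpolator $\cP^j$ is the orthogonal projection of $e_{j-1}$, in $\cN_{\Phi_j}(\Omega)$, onto the closed span of $\{\Phi_j(\cdot,x):x\in X_j\}$. This description serves as its definition for the infinite designs needed on $\R^d$.

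\subsection{Point-wise and $L_2$ bounds}

The following lemma is a variant of known estimates for functions with many zeros \cite{NWW,WS}. It is proved in full to make the dependence on $\Theta$ explicit. The construction of the weights goes back to Duchon \cite{D}. Write $\Phi_\Theta(x)=\Phi(\Theta x)$.

\begin{lemma}\label{zeros}
There is an $h_0>0$, depending only on $\Omega$ and $k$, with the following property. Let $\Theta$ be nonsingular, and let $u\in\cN_{\Phi_\Theta}(\Omega)$ have norm one and vanish on $X$. If $\Omega$ is bounded, suppose that $h_X\le h_0$ or $\|\Theta\|_2\ge1$. Then, with $t=\|\Theta\|_2h_X$,
\[
\sup_\Omega|u|\lesssim t^{k/2},\qquad |\det\Theta|^{1/2}\|u\|_{L_2(\Omega)}\lesssim t^{k/2}.
\]
\end{lemma}

\begin{proof}
An element of a native space extends to $\R^d$ with the same norm \cite{A}, and the squared norm of $\cN_\Phi(\R^d)$ is $\int|\hat w|^2/\varphi$ \cite[Chapter 10]{W}. So $u(x)=w(\Theta x)$ with $\int|\hat w|^2/\varphi=1$, and the quantities to be bounded are the supremum and $L_2$ norms of $w$ on $\Theta\Omega$. They are at most $\Phi(0)^{1/2}$ and $(\sup\varphi)^{1/2}$, which settles the cases $k=0$ and $t>h_0$. Assume, then, that $k\ge1$ and, for bounded $\Omega$, that $h_X\le h_0$.

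\textit{Weights.} Fix $x\in\Omega$. Let $B=\Omega$ if $\Omega$ is bounded, and otherwise let $B$ be the unit ball about $x$. Fix nodes in $B$ that are unisolvent for polynomials of degree less than $k$. By continuity, there is an $h_0>0$ such that the nodes stay unisolvent, with Lagrange polynomials uniformly bounded on $B$, when each moves by at most $h_0$. Up to translation, these choices do not depend on $x$. The map $z\mapsto x+(h_X/h_0)(z-x)$ sends each node into $\Omega$, hence to within $h_X$ of a site $x_i$. The preimages of these sites lie within $h_0$ of the nodes. The values $a_i$ of their Lagrange polynomials at $x$ satisfy
\begin{equation}\label{weights}
\sum_i|a_i|\lesssim1,\qquad \|x_i-x\|_2\lesssim h_X,\qquad \sum_ia_ip(x_i)=p(x)\quad\text{if }\deg p<k.
\end{equation}

\textit{Decay of $\varphi$.} For $0<s\le1$, the integral $\int(2-2\cos s\omega_1)^k\varphi(\omega)\,d\omega$ is a constant multiple of a central difference of $\Phi$ at $0$, of order $2k$ and step $s$. By Taylor's theorem it is $\lesssim s^k$. Take $s=1/\|\nu\|_2$ and restrict the integral to $\|\omega\|_2\le\|\nu\|_2$. Assumption \ref{ass} gives $\varphi(\nu)\lesssim\|\nu\|_2^{-k-d}$ for $\|\nu\|_2\ge1$. Hence
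\[
\|w\|_H^2:=\int|\hat w(\omega)|^2(1+\|\omega\|_2)^{k+d}\,d\omega\lesssim1.
\]

\textit{The two bounds.} By (\ref{weights}) and Taylor's theorem, $\sigma(\omega)=1-\sum_ia_i\exp\{\mathrm{i}\omega'\Theta(x_i-x)\}$ satisfies $|\sigma(\omega)|\lesssim\min\{1,t\|\omega\|_2\}^k$. Let $v$ be continuous and vanish on $\Theta X$, with $\|v\|_H<\infty$. At $y=\Theta x$, Fourier inversion gives $v(y)=(2\pi)^{-d/2}\int\hat v(\omega)e^{\mathrm{i}\omega'y}\sigma(\omega)\,d\omega$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{point}
|v(y)|^2\lesssim\|v\|_H^2\int\frac{\min\{1,t\|\omega\|_2\}^{2k}}{\|\omega\|_2^{k+d}}\,d\omega\lesssim t^k\|v\|_H^2.
\end{equation}
The choice $v=w$ gives the first bound. For the second, choose $v=w_y:=\chi(\cdot-y)w$ with $\chi(z)=e^{-z'z}$, and integrate (\ref{point}) over $y\in\Theta\Omega$. This suffices because $w_y(y)=w(y)$ and, by Plancherel's theorem in $y$,
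\[
\int_{\R^d}\|w_y\|_H^2\,dy=\iint|\hat w(\nu)|^2|\hat\chi(\omega-\nu)|^2(1+\|\omega\|_2)^{k+d}\,d\nu\,d\omega\lesssim\|w\|_H^2.
\]
The last step uses $1+\|\omega\|_2\le(1+\|\nu\|_2)(1+\|\omega-\nu\|_2)$.
\end{proof}

\subsection{Error bound for multi-step interpolator}

A standard description of the native spaces is needed \cite[Chapter 10]{W}. There is a unitary map $U_j$ from $L_2(\Omega)$ to a space $L_2(\mu)$ that turns $T_j$ into multiplication by a bounded function $\Lambda_j\ge0$. For bounded $\Omega$ it is the Mercer expansion. For $\Omega=\R^d$ it is the Fourier transform, and $\Lambda_j(\omega)=\varphi(\Xi_j\omega)$. Put
\[
\|u\|_{j,m}^2=\int\frac{|U_ju|^2}{\Lambda_j^{m}}\,d\mu,
\]
with $0/0=0$, so that $\|u\|_{j,0}=\|u\|_{L_2(\Omega)}$. For integers $m\ge1$, the native space of the kernel of $T_j^m$ consists of the continuous $u\in L_2(\Omega)$ with $\|u\|_{j,m}<\infty$, and this is its norm. In particular,
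\begin{equation}\label{norms}
\|u\|_{\cN_{\Phi_{\Theta_j}}(\Omega)}=\Delta_j^{1/2}\|u\|_{j,1},\qquad
\|u\|_{\cN_{\Phi_j}(\Omega)}=\Delta_j^{1/2}\|u\|_{j,m_j}.
\end{equation}

\begin{theorem}\label{thm:nom}
Let Assumption \ref{ass} hold and let $f\in\cN_{\Phi_0}(\Omega)$. Both inequalities in (\ref{nom}) hold in each of the following cases:
\begin{itemize}
\item[(a)] $\Omega$ is compact and convex with interior points, $\Theta_0=\cdots=\Theta_J$, and either $\|\Theta_0\|_2\ge1$ or $\max_jh_{X_j}\le h_0$;
\item[(b)] $\Omega=\R^d$, the re-scalings satisfy (\ref{order}), and $\Delta_0\ge1$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $j$, write $m=m_j$, and suppose inductively that $\|e_{j-1}\|_{j-1,2m}<\infty$. In case (a), $T_{j-1}=T_j$. In case (b), $\Lambda_{j-1}\le\gamma\Lambda_j$ by (\ref{order}). Either way,
\begin{equation}\label{nest}
\|e_{j-1}\|_{j,2m}\le\gamma^m\|e_{j-1}\|_{j-1,2m}.
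\end{equation}
As $\Lambda_j$ is bounded, $e_{j-1}\in\cN_{\Phi_j}(\Omega)$. So $e_j$ lies in that space and vanishes on $X_j$. Lemma \ref{zeros} and (\ref{norms}) give
\[
\|e_j\|_{j,0}\le\varepsilon\|e_j\|_{j,1},\qquad \varepsilon\lesssim\min\{1,\Delta_j\}^{1/2}t_j^{k/2}.
\]
Here the $L_2$ bound is used if $\Delta_j\ge1$, as is always so in case (b). Otherwise the point-wise bound is integrated over $\Omega$. H\"older's inequality gives $\|e_j\|_{j,1}\le\|e_j\|_{j,0}^{1-1/m}\|e_j\|_{j,m}^{1/m}$, and therefore
\begin{equation}\label{lift}
\|e_j\|_{j,0}\le\varepsilon^m\|e_j\|_{j,m}.
\end{equation}
Since $e_j$ is orthogonal to $\cP^j$, the Cauchy--Schwarz inequality in $L_2(\mu)$ gives
\begin{equation}\label{double}
\|e_j\|_{j,m}^2=\langle e_j,e_{j-1}\rangle_{j,m}\le\|e_j\|_{j,0}\|e_{j-1}\|_{j,2m}.
\end{equation}
Together, (\ref{nest})--(\ref{double}) yield $\|e_j\|_{j,m}\le(\gamma\varepsilon)^m\|e_{j-1}\|_{j-1,2m}$. Now $\varepsilon^m\lesssim\Delta_j^{1/2}t_j^{km/2}$ and $2m=m_{j-1}$, so by (\ref{norms}),
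\[
\|e_j\|_{\cN_{\Phi_j}(\Omega)}\lesssim\frac{\Delta_j}{\Delta_{j-1}^{1/2}}\,t_j^{km_j/2}\,\|e_{j-1}\|_{\cN_{\Phi_{j-1}}(\Omega)}.
\]
Iterating gives the first inequality in (\ref{nom}). Lemma \ref{zeros}, applied to $e_J$, then gives the second.
\end{proof}

If $\Delta_0<1$ in case (b), the same proof with $\varepsilon\lesssim t_j^{k/2}$ gives (\ref{nom}) with an extra factor $\Delta_0^{-J/2}$.

Step (\ref{double}) is the doubling argument of Schaback \cite{S99}, and its use at successive stages follows \cite{NSW,HQ}. Interpolation between the norms $\|\cdot\|_{j,m}$ is used in \cite{KSW,Wz} to obtain intermediate rates for a single kernel. Here it gives (\ref{lift}), which removes any need to study the smoothness of the convolved kernels.

\section{Examples}\label{sec:ex}

Two examples show why the statement in \cite{HQ} has to be restricted. Take $\Omega=[0,1]$ and the Mat\'ern kernel
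\[
\Phi(x)=(3+3|x|+x^2)e^{-|x|},\qquad \varphi(\omega)=16(1+\omega^2)^{-3},
\]
which satisfies Assumption \ref{ass} with $k=4$.

\begin{prop}
For this kernel and domain, both inequalities in (\ref{nom}) fail
\begin{itemize}
\item[(i)] with convolutions over $\R$, for every $J\ge1$ and $\Theta_0=\cdots=\Theta_J=1$;
\item[(ii)] with convolutions over $\Omega$, for $J=1$, $\Theta_0=1$ and $\Theta_1=2$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{zeros} the first inequality implies the second, so it is enough to refute the second. Let $1/h$ be an integer, and take nested designs in $[h,1]$ that contain $\{h,2h,\ldots,1\}$. Each has fill distance $h$, so (\ref{nom}) asserts that $\sup|e_J|=O(h^{4m_1})$ for fixed $f$.

In both cases, $\Phi_j(x)$ is $e^{-\theta|x|}$ times a polynomial in $|x|$ of degree less than $3m_j$ for $j\ge1$, where $\theta=\Theta_J$. In case (i) this follows by inverting $\varphi^{m_j}$ with the residue theorem. No site lies to the left of $h$. Hence $\cP(x)=q(x)e^{\theta x}$ on $[0,h]$, where $q$ is a polynomial of degree less than $N=3m_1$.

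Suppose that $G(x)=e^{-\theta x}f(x)$ is smooth near $0$ and $G^{(N)}(0)\ne0$. The $N$th forward difference at $0$ with step $h/N$ annihilates $q$. So, for some $\xi\in[0,h]$,
\[
(h/N)^N|G^{(N)}(\xi)|\le2^N\sup_{[0,h]}|G-q|\le2^N\sup_\Omega|e_J|.
\]
For small $h$ the error is then at least a positive multiple of $h^{3m_1}$, a contradiction. It remains to find such an $f$ in $\cN_{\Phi_0}(\Omega)$.

In case (i), take $f\equiv1$, so that $G(x)=e^{-x}$. This $f$ is the restriction of a smooth compactly supported function, which belongs to the Sobolev space $\cN_{\Phi_0}(\R)$.

In case (ii), take $f=T_0v$, where $v$ is the indicator of $[1/2,1]$. Then $\|f\|_{0,2}\le\|v\|_{L_2(\Omega)}$, and on $[0,1/2]$,
\[
G(x)=p(x)e^{-x},\qquad p(x)=\int_{1/2}^1\bigl(3+3(y-x)+(y-x)^2\bigr)e^{-y}\,dy.
\]
The quadratic $p$ has $p(0)>0$, $p'(0)<0$ and $p''(0)>0$. Hence $G'''(0)=-p(0)+3p'(0)-3p''(0)<0$.
\end{proof}

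\section{Discussion}

The numeric bound of \cite{HQ} holds in full, and the form (\ref{num}) explains it. Stage $i$ contributes at most $\delta F_iCg_i$, and each later stage $l$ magnifies that contribution by at most $1+Cg_l$.

The nominal bound holds when the domain has no boundary, or when the convolutions are taken over the domain and the re-scaling is fixed. For a bounded domain with changing re-scalings, the examples show that a different statement is required. Wendland \cite{W10} gives one for re-scaled copies of a single kernel. The sharp rate for re-scaled convolution powers on a bounded domain is not determined here.

\end{document}
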